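\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\is}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\ff}[2]{\langle\, #1\mid #2\,\rangle}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tov}{\to_{\mathsf{vsc}}}
\newcommand{\str}{\equiv_{\mathit{str}}}
\newcommand{\lef}{\precsim_{\mathit{fl}}}
\newcommand{\eqf}{\simeq_{\mathit{fl}}}
\newcommand{\lenf}{\precsim_{\mathit{enf}}}
\newcommand{\leeta}{\precsim_{\mathit{enf}\eta}}
\newcommand{\lenet}{\precsim_{\mathit{net}}}
\newcommand{\lety}{\precsim_{\mathit{type}}}
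\newcommand{\lec}{\precsim_{C}}
\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\lift}[1]{\mathrel{\widehat{#1}}}
\newcommand{\yes}{$\checkmark$}
\newcommand{\no}{$\times$}

\title{Flat Bisimulations by Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The call-by-value $\lambda$-calculus has two incomparable normal form bisimilarities. Lassen's \emph{enf bisimilarity} validates Moggi's laws and, in a variant, $\eta$. The \emph{net bisimilarity} of Accattoli, Lancelot, and Faggian validates the commutation of independent $\mathsf{let}$s and identifies meaningless terms. These authors ask for a compatible normal form bisimilarity merging the two, and conjecture that, with $\eta$, it would give the theory of Ehrhard's relational model.

We define such a merge, \emph{flat bisimilarity}, and prove it compatible. We also prove a completeness theorem: two pure terms are flat bisimilar if and only if they terminate with the same probability in every probabilistic call-by-value context. The separating contexts are obtained by counting runs modulo a prime. Lastly, we refute the conjecture, and show that the theory of the relational model cannot be presented by comparing the arguments of normal forms pairwise.
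\end{abstract}

\section{Introduction}

A normal form bisimulation (nf-bisimulation) proves two programs equivalent by evaluating them as open terms and comparing the pieces of the results. No quantification over contexts or arguments is involved, which makes the method convenient. Two questions then have to be answered for each such notion: whether it is \emph{compatible}, that is, stable under contexts, and which observations it corresponds to.

In weak call-by-name, both answers are known. Sangiorgi's nf-bisimilarity \cite{San94} is compatible, and Dal Lago, Sangiorgi, and Alberti \cite{DSA14} show that it equates exactly the pure terms that probabilistic contexts cannot distinguish. They leave the call-by-value (CbV) version of this result to future work. In CbV, it is not even clear which nf-bisimilarity to start from.

\paragraph{Enf and Net.}
Lassen's enf similarity \cite{Las05} evaluates a term up to its first call to a free variable, and then resumes with a fresh variable in place of the call. It validates Moggi's laws \cite{Mog89}, and a variant validates $\eta_v$. It is sensitive to the order of independent calls, and it separates some terms that are contextually equivalent to $\Omega$, called $\Omega$-terms.

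Accattoli, Lancelot, and Faggian \cite{ALF23} remove these two defects with net similarity, built on the value substitution calculus. Their main theorem is that net similarity is compatible, hence sound for the contextual preorder. Moggi's laws and $\eta_v$, however, are lost. They leave open the construction of a compatible nf-similarity containing both enf and net. They also show that both are included in the \emph{type preorder} induced by Ehrhard's relational model \cite{Ehr12}, and conjecture that the type preorder is their join enriched with $\eta_v$.

\paragraph{Flat Similarity.}
We let evaluation continue through all the calls to free variables, recording each of them under a fresh name. The outcome is a \emph{flat form}: finitely many named calls, and a value. Flat similarity $\lef$ matches the calls of two flat forms bijectively, in any order, and compares values by applying them to a fresh variable. Our results are the following.
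\begin{enumerate}
\item \emph{Merge}: $\lef$ strictly contains net similarity and enf similarity with $\eta_v$ (Thm.~\ref{thm:merge}), and it is compatible and sound (Thm.~\ref{thm:main}).
\item \emph{Full abstraction}: on pure terms, flat bisimilarity $\eqf$ is the contextual equivalence of the CbV $\lambda$-calculus with fair probabilistic choice (Thm.~\ref{thm:main}).
\item \emph{Types}: $\lef$ is \emph{strictly} included in the type preorder, and the same holds for the equivalences (Prop.~\ref{prop:types} and Thm.~\ref{thm:counter}). So the conjecture is false.
\end{enumerate}

\paragraph{Compatibility via Separation.}
In \cite{ALF23}, compatibility is proved by Lassen's variant of Howe's method, and Moggi's left identity law breaks that proof. We instead show that $\lef$ is the contextual preorder of a calculus with weighted choices, whose observations are power series.

The main difficulty is separation. A function supplied by the context has no state, so it does not know which part of the term is calling it, and what it returns may be discarded. We recover the missing information by repeating tests. If a test has generating series $G(X)$, then $p$ repetitions have series $G(X)^p$, which is $G(X^p)$ modulo a prime $p$. Modulo $p$, therefore, the exponent contributed by a call reveals inside which tests it was made.

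The table compares the equivalences. Its last two columns are type equivalence and the contextual equivalence of the pure calculus.
\begin{center}
\begin{tabular}{|r|cccccc|}
\hline
 & $\simeq_{\mathit{enf}}$ & $\simeq_{\mathit{enf}\eta}$ & $\simeq_{\mathit{net}}$ & $\eqf$ & $\simeq_{\mathit{type}}$ & $\simeq_C$\\
\hline
Moggi's left identity law & \yes & \yes & \no & \yes & \yes & \yes\\
$\eta_v$ & \no & \yes & \no & \yes & \yes & \yes\\
$\Omega$-terms and commuting $\mathsf{let}$s & \no & \no & \yes & \yes & \yes & \yes\\
Fully abstract for probabilistic contexts & \no & \no & \no & \yes & \no & \no\\
\hline
\end{tabular}
\end{center}

\paragraph{Related Work.}
Enf-like bisimilarities are complete in the presence of state \cite{SL07,BLP19} and for encodings in the $\pi$-calculus \cite{DHS22}, where the order of calls is observable. Dal Lago and Gavazzo \cite{DG19} extend them to algebraic effects. Koutavas, Lin, and Tzevelekos \cite{KLT23} obtain full abstraction for deterministic CbV PCF, with a bisimulation that carries game-semantic information besides normal forms. Crubill\'e and Dal Lago \cite{CD14} prove full abstraction in probabilistic CbV for \emph{applicative} bisimilarity, which quantifies over arguments. The CbV B\"ohm trees of \cite{KMP20} validate neither commuting $\mathsf{let}$s nor left identity, as observed in \cite{ALF23}. Further characterizations of tree equalities and relational preorders by quantitative observations are known in call-by-name \cite{Lev18,ALMV25,LMMV26}.

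Several of our tools come from earlier work. Flat forms iterate Lassen's clause for calls, and have the shape of A-normal forms \cite{FSDF93}. Soundness uses a step-indexed logical relation \cite{AM01,BB15}. Separating terms by a coefficient of a power series, and then instantiating its variables with probabilities, is the method of Ehrhard, Pagani, and Tasson \cite{EPT18}. Copying sub-terms according to distinct powers of a large integer goes back to de Carvalho's injectivity theorem for finite proof nets \cite{dC16}. Blondeau-Patissier and Clairambault \cite{BC21} adapt this idea to total finite innocent strategies, and show that relational injectivity fails for infinite partial ones. Our counterexample is a CbV instance of the phenomenon that they found. To our knowledge, counting modulo a prime, which lets us handle infinite and partial normal forms, is new in this setting.

\paragraph{Proofs.}
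The main arguments are in the body of the paper. Routine inductions are in the appendix.

\section{Preliminaries}\label{sect:prelim}

\paragraph{The Value Substitution Calculus.}
Terms, values, and substitution contexts of the VSC \cite{AP12} are
\[
t,u,s::=v\mid tu\mid t\es xu,\qquad v,w::=x\mid\lambda x.t,\qquad S::=\plug\cdot\mid S\es xu .
\]
The explicit substitution (ES) $t\es xu$ is $\mathsf{let}\ x=u\ \mathsf{in}\ t$. We call these terms \emph{pure}. Reduction $\tov$ is the closure, under contexts whose hole is not below an abstraction, of the capture-avoiding rules
\[
S\plug{\lambda x.t}\,u\mapsto_{\mathsf m}S\plug{t\es xu},\qquad t\es x{S\plug v}\mapsto_{\mathsf e}S\plug{t\is xv}.
\]
We set $I:=\lambda x.x$, $\delta:=\lambda x.xx$, $\Omega:=\delta\delta$, and $t\,;u:=(\lambda x.u)t$ with $x$ fresh, associating to the right. The contextual preorder $t\lec u$ holds if, for every context $C$ closing both terms, $C\plug u$ terminates whenever $C\plug t$ does.

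\emph{Structural equivalence} $\str$ is the least compatible equivalence containing the following axioms, where no variable is captured or freed:
\[
\begin{array}{c@{\qquad}c}
(ts)\es xu\equiv t\es xu\,s & t\es xu\es ys\equiv t\es x{u\es ys}\\[2pt]
(ts)\es xu\equiv t\,(s\es xu) & t\es ys\es xu\equiv t\es xu\es ys .
\end{array}
\]
We use three known facts \cite{AP12,ALF23}. Normal forms are unique. If $t\str u$ and $t\tov t'$, then $u\tov u'\str t'$ for some $u'$ (\emph{strong commutation}). The $\Omega$-terms are the terms without a normal form.

\paragraph{Net Similarity.}
Net similarity $\lenet$ \cite{ALF23} is the largest relation $\mathcal R$ such that, if $t\R u$ and $t$ has a normal form $n$, then $u$ has a normal form $n'$ and one of the following holds:
\begin{itemize}
\item $n=n'=x$, or $n=\lambda x.s$ and $n'=\lambda x.s'$ with $s\R s'$;
\item $n=n_1n_2$ and $n'\str n_1'n_2'$, with $n_1\R n'_1$ and $n_2\R n_2'$;
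\item $n=n_1\es x{n_2}$ and $n'\str n_1'\es x{n_2'}$, with $n_1\R n'_1$ and $n_2\R n_2'$.
\end{itemize}
In \cite{ALF23}, $n$ and $n'$ are specific representatives modulo the first axiom of $\str$. Our arguments do not depend on this choice.

\paragraph{Enf Similarity.}
On terms without ESs, left contexts are $L::=\plug\cdot\mid vL\mid Lt$, and left reduction rewrites $L\plug{(\lambda x.t)v}$ to $L\plug{t\is xv}$. Given a relation $\mathcal R$, we write $v\mathrel{\mathcal R^\eta}w$ if $vy\R wy$ for some $y\notin\fv(vw)$.

Enf similarity with $\eta_v$ \cite{Las05,SL07}, noted $\leeta$, is the largest $\mathcal R$ such that, if $t\R u$ and $t$ has a left normal form, then so does $u$, and the two normal forms are:
\begin{itemize}
\item either values $v$ and $w$ with $v\mathrel{\mathcal R^\eta}w$,
\item or $L\plug{xv}$ and $L'\plug{xw}$, with $v\mathrel{\mathcal R^\eta}w$ and $L\plug z\R L'\plug z$ for a fresh $z$.
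\end{itemize}
Plain enf similarity $\lenf$ asks instead that $v$ and $w$ be the same variable, or abstractions with related bodies. It is included in $\leeta$.

For each preorder $\precsim_X$, we write $\simeq_X$ for its intersection with its converse.

\section{Flat Forms}\label{sect:flat}

A \emph{call} $z=xv$ has a \emph{name} $z$, a \emph{head} $x$, and an \emph{argument} $v$. A \emph{flat form}
\[
F=\ff{z_1=x_1v_1,\ \dots,\ z_\ell=x_\ell v_\ell}{v_0}\qquad(\ell\geq0)
\]
is a list of calls followed by a value, its \emph{result}. Each name is bound in the later calls and in the result. Flat forms are taken up to renaming, and names are always chosen distinct and fresh. We use $E$ for lists of calls.

\begin{definition}[Flat evaluation]
The relation $t\Downarrow F$ is inductively defined by:
\[
\frac{}{v\Downarrow\ff{\epsilon}{v}}\,(\mathrm{val})
\qquad
\frac{t\Downarrow\ff{E_1}{\lambda x.s}\quad u\Downarrow\ff{E_2}{v}\quad s\is xv\Downarrow\ff{E_3}{w}}{tu\Downarrow\ff{E_1,E_2,E_3}{w}}\,(\beta)
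\]
\[
\frac{u\Downarrow\ff{E_1}{v}\quad t\is xv\Downarrow\ff{E_2}{w}}{t\es xu\Downarrow\ff{E_1,E_2}{w}}\,(\mathrm{es})
\qquad
\frac{t\Downarrow\ff{E_1}{x}\quad u\Downarrow\ff{E_2}{v}}{tu\Downarrow\ff{E_1,E_2,z=xv}{z}}\,(\mathrm{call})
\]
\end{definition}

The rules are deterministic, so a term has at most one flat form. For instance, $xy$ and $I(xy)$ both evaluate to $\ff{z=xy}{z}$, while $(\lambda x.\delta)(yy)\delta$ has no flat form.

\begin{definition}[Matching]
Let $Q$ be a relation on values. We write $F\lift QF'$ if names can be chosen so that $F=\ff{z_1=x_1v_1,\dots,z_\ell=x_\ell v_\ell}{v_0}$, the calls of $F'$ are $z_1=x_1w_1,\dots,z_\ell=x_\ell w_\ell$ \emph{in some order}, the result of $F'$ is $w_0$, and $v_i\mathrel Qw_i$ for $0\le i\le\ell$.
\end{definition}

\paragraph{Flat Forms and Normal Forms.}
The next two statements, proved in Appendix~\ref{app:flat}, relate flat evaluation to the reductions underlying net and enf. A $\tov$-normal form is \emph{inert} if it is not of the shape $S\plug v$.

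\begin{lemma}[Flattening normal forms]\label{l:nf}
Every $\tov$-normal form $n$ has a flat form. If $n$ is inert, the result is the name of the last call. Moreover:
\begin{enumerate}
\item If $n=n_1n_2$ then $n_1\Downarrow\ff{E_1}x$, $n_2\Downarrow\ff{E_2}v$, and $n\Downarrow\ff{E_1,E_2,z=xv}z$.
\item If $n=n_1\es x{n_2}$ then $n_1\Downarrow\ff{E_1}v$, $n_2\Downarrow\ff{E_2}x$ where the last call of $E_2$ is named $x$, and $n\Downarrow\ff{E_2,E_1}v$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Properties of flat evaluation]\label{prop:flat}\hfill
\begin{enumerate}
\item \emph{Invariance}: if $t\tov t'$, then $t\Downarrow F$ if and only if $t'\Downarrow F$.
\item \emph{Termination}: if $t$ has a normal form then it has a flat form. If $t$ has a flat form then it has no infinite $\tov$-reduction.
\item \emph{Structural equivalence}: if $t\str t'$ and $t\Downarrow F$, then $t'\Downarrow F'$ with $F\lift{\str}F'$.
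\item \emph{First call}: for $z$ fresh, $L\plug{xv}\Downarrow F$ if and only if $F=\ff{z=xv,E}w$ with $L\plug z\Downarrow\ff Ew$.
\end{enumerate}
\end{proposition}

\section{Flat Similarity}\label{sect:sim}

\begin{definition}[Flat similarity]
Given a relation $\mathcal R$ on pure terms, $t\mathrel{\Phi(\mathcal R)}u$ holds if one of the following clauses does:
\[
\begin{array}{ll}
\text{(fl 1)} & t\text{ has no flat form;}\\[2pt]
\text{(fl 2)} & t\Downarrow F\text{ and }u\Downarrow F'\text{ with }F\lift{\mathcal R^\eta}F'.
\end{array}
\]
A \emph{flat simulation} is a relation $\mathcal R\subseteq\Phi(\mathcal R)$, and \emph{flat similarity} $\lef$ is the largest one. Its approximants are the total relation $\lef^0$ and ${\lef^{d+1}}:=\Phi(\lef^d)$.
\end{definition}

These relations are stable under permutations of variables, so the choice of fresh variables is irrelevant. They depend only on the flat forms of the terms. Since matchings compose, they are preorders. On values, $v\lef w$ holds if and only if $vy\lef wy$ for a fresh $y$.

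\begin{lemma}\label{l:basic}\hfill
\begin{enumerate}
\item \emph{Finite depth}: ${\lef}=\bigcap_d{\lef^d}$.
\item \emph{Bisimilarity}: $\eqf$ is the largest symmetric flat simulation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The approximants decrease and contain $\lef$. There are finitely many bijections between the calls of two flat forms. If for every $d$ one of them works, then one of them works for every $d$. So the intersection is a simulation.

(2) It suffices to show that $\eqf$ is a simulation. Let $t\eqf u$ have flat forms, named according to a matching for $t\lef u$, so that $v_i\lef w_i$ for all $i$. A matching for $u\lef t$ is then a permutation $\pi$ of the names, or of the indices with $\pi(0)=0$, such that $\pi\cdot w_i\lef v_{\pi(i)}$. By transitivity and stability under $\pi$, we get $\pi^k\cdot w_i\lef v_{\pi^k(i)}$ for all $k\ge1$. Taking for $k$ the order of $\pi$ gives $w_i\lef v_i$.
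\end{proof}

\paragraph{An Example.}
The terms $(\lambda g.\lambda g'.g)(xI)(yI)$ and $yI\,;xI$ are flat bisimilar, since they evaluate to $\ff{z=xI,z'=yI}z$ and $\ff{z'=yI,z=xI}z$. They are unrelated by $\leeta$, because their first calls have different heads. They are unrelated by $\lenet$, because their normal forms have different numbers of ESs outside abstractions.

\begin{theorem}[Enf and net are included in flat]\label{thm:merge}
${\leeta}\subsetneq{\lef}$ and ${\lenet}\subsetneq{\lef}$.
\end{theorem}
\begin{proof}
The example gives strictness.

\emph{Enf.} Let $t\leeta u$ and $t\Downarrow F$. We prove (fl 2) for $\leeta$ by induction on the number of calls of $F$. A left step is an $\mathsf m$-step followed by an $\mathsf e$-step. By Prop.~\ref{prop:flat}(1,2), $t$ has a left normal form, and we may replace both terms by their left normal forms. If these are values, we are done. Otherwise they are $L\plug{xv}$ and $L'\plug{xw}$. By Prop.~\ref{prop:flat}(4), the flat form of $L\plug z$ has one call fewer than $F$, so it matches a flat form of $L'\plug z$ by the induction hypothesis. Prefixing the calls $z=xv$ and $z=xw$ gives the required matching.

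\emph{Net.} Let $Q$ be the composition ${\str}\circ{\lenet}\circ{\str}$. Two $Q$-related values $v,w$ are the same variable or, up to $\str$, abstractions with net similar bodies. In both cases $vy\mathrel Qwy$, because $(\lambda y.s)y$ reduces to $s$. Hence $Q$ is a flat simulation as soon as
\[
t\mathrel Qu\text{ and }t\Downarrow F\quad\text{imply}\quad u\Downarrow F'\text{ with }F\lift QF'.
\]
We prove this by induction on the size of the normal form of $t$, which is invariant under $\str$. By Prop.~\ref{prop:flat}(1,3), and since $Q$ absorbs $\str$, the conclusion is unaffected by reducing the terms or replacing them with $\str$-equivalent ones. So we may assume that they have one of the three shapes in the definition of $\lenet$. The case of values is immediate. In the other two cases, the induction hypothesis matches the flat forms of $n_i$ and $n_i'$ for $i=1,2$, and we join these matchings by Lemma~\ref{l:nf}. For applications, the results of $n_1$ and $n_1'$ are $Q$-related variables, so the two new calls have the same head. For ESs, the results of $n_2$ and $n_2'$ are $Q$-related names, so their last calls are matched together and can both be named $x$.
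\end{proof}

Flat bisimilarity thus inherits Moggi's laws and $\eta_v$ from enf, and it inherits structural equivalence and the identification of $\Omega$-terms from net. It does not validate call-by-name duplication: $(\lambda x.yxx)(zI)$ makes three calls, while $y(zI)(zI)$ makes four.

\section{Soundness for Weighted Contexts}\label{sect:sound}

We now introduce the contexts that characterize $\lef$. Fix countably many commuting indeterminates $X_c$, indexed by \emph{labels} $c$. \emph{Weighted terms} extend the grammar of terms with finite \emph{sums} $\sum_{c\in A}X_c\cdot t_c$, where $A$ is a possibly empty set of labels, and \emph{amplifiers} $t^{[q]}$, where $q\ge1$. Neither is a value.

\begin{definition}[Runs]
The \emph{runs} of closed weighted terms are defined inductively. A run $r$ has a result $\res(r)$, which is a closed value, a weight, which is a monomial, and a cost $|r|\in\mathbb N$.
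\begin{itemize}
\item A value has one run, with itself as result, weight $1$, and cost $0$.
\item A run of $t\es xu$ is a run $r$ of $u$ followed by a run of $t\is x{\res(r)}$.
\item A run of $tu$ is a run of $t$, with result $\lambda x.s$, followed by a run $r$ of $u$ and by a run of $s\is x{\res(r)}$.
\item A run of $\sum_{c\in A}X_c\cdot t_c$ is a label $c\in A$ and a run of $t_c$, whose weight gets multiplied by $X_c$.
\item A run of $t^{[q]}$ is a run of $t$, whose weight gets raised to the power $q$.
\end{itemize}
For ESs and applications, the result is that of the last component, weights are multiplied, and costs are added. An application costs one additional unit. The \emph{series} $W(t)$ is the sum of the weights of the runs of $t$.
\end{definition}

A run is determined by the sequence of labels it chooses. These labels occur in its weight, and the length of the sequence is at most the degree of the weight. So the coefficients of $W(t)$ are natural numbers. We order series coefficientwise. Writing $G^{[q]}$ for the series $G$ with each $X_c$ replaced by $X_c^q$, we have
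\[
W(t\,;u)=W(t)\,W(u),\qquad W(t^{[q]})=W(t)^{[q]}.
\]

\paragraph{Probabilistic Terms.}
A weighted term or context is \emph{probabilistic} if its only impure construct is $t\oplus u:=X_0\cdot t+X_1\cdot u$. The value of $W(t)$ at $X_0=X_1=\frac12$ is the usual probability of termination of $t$ under CbV evaluation with fair choice. We write it $\Pr(t)$.

\paragraph{Runs of Flat Forms.}
From now on, $\sigma$ and $\tau$ are substitutions of closed weighted values, defined on the free variables of the terms at hand. Let $F=\ff{z_1=x_1v_1,\dots,z_\ell=x_\ell v_\ell}{v_0}$. A \emph{run of $F$ under $\sigma$} is a family $r=(r_1,\dots,r_\ell)$ where $r_i$ is a run of $(x_iv_i)\sigma_r$, and $\sigma_r$ extends $\sigma$ by $z_h\mapsto\res(r_h)$ for all $h$. The term $(x_iv_i)\sigma_r$ depends only on the runs of the earlier calls. The result of $r$ is $v_0\sigma_r$, its weight is the product of the weights, and its cost is the sum of the costs.

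\begin{lemma}[Runs factor through flat forms]\label{l:runs}
Let $t$ be pure.
\begin{enumerate}
\item If $t\Downarrow F$, there is a bijection from the runs of $t\sigma$ to the runs of $F$ under $\sigma$ that preserves results and weights and does not increase costs.
\item If $t$ has no flat form, then $t\sigma$ has no run.
\end{enumerate}
\end{lemma}

This lemma and the next one are proved in Appendix~\ref{app:sound}.

\paragraph{A Logical Relation.}
By induction on $k$, we define $\le_k$ on closed values and then $\sqsubseteq_k$ on closed terms.
\begin{itemize}
\item $\lambda x.s\le_k\lambda x.s'$ if $s\is xa\sqsubseteq_js'\is xb$ for all $j<k$ and all $a\le_jb$.
\item $t\sqsubseteq_ku$ if there is a weight-preserving injection $\iota$, called a \emph{witness}, from the runs of $t$ of cost at most $k$ to the runs of $u$, such that $\res(r)\le_{k-|r|}\res(\iota r)$.
\end{itemize}
Both relations shrink as $k$ grows, and they agree on values. Unfolding the runs of an application gives
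\begin{equation}\label{eq:app}
v\le_kw\quad\text{if and only if}\quad va\sqsubseteq_{j+1}wb\ \text{ for all $j<k$ and $a\le_jb$.}
\end{equation}
In particular, $v\le_kw$ and $a\le_kb$ imply $va\sqsubseteq_kwb$, the case $k=0$ being vacuous. For open terms, $t\sqsubseteq u$ means that $t\sigma\sqsubseteq_ku\tau$ for all $k$ and all pointwise related $\sigma\le_k\tau$.

\begin{lemma}\label{l:fund}
The relation $\sqsubseteq$ is reflexive and stable under weighted contexts.
\end{lemma}

The next proof has to deal with the fact that two matched flat forms need not have a common ordering of their calls. A name may occur in an argument, on one side only, without ever being used.

\begin{proposition}\label{prop:logical}
If $t\lef u$ then $t\sqsubseteq u$.
\end{proposition}
\begin{proof}
By induction on $k$, we prove for all $\sigma\le_k\tau$:
\[
(A_k)\ \ v\lef w\text{ implies }v\sigma\le_kw\tau,\qquad\qquad(B_k)\ \ t\lef u\text{ implies }t\sigma\sqsubseteq_ku\tau .
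\]

\emph{Proof of $(A_k)$.} Let $j<k$ and $a\le_jb$. Extend $\sigma,\tau$ to $\sigma'\le_j\tau'$ by sending a fresh $y$ to $a$ and $b$. By \eqref{eq:app}, we need $(vy)\sigma'\sqsubseteq_{j+1}(wy)\tau'$.

If $v=\lambda y.s$ then $s\lef wy$, so $s\sigma'\sqsubseteq_j(wy)\tau'$ by $(B_j)$. This suffices, since the runs of $(vy)\sigma'$ are those of $s\sigma'$ with one more unit of cost.

If $v=x$ then $wy\Downarrow\ff{z=xw_1}{w_0}$ with $y\lef w_1$ and $z\lef w_0$. By $(A_j)$ we have $a\le_jw_1\tau'$. Since $\sigma(x)\le_k\tau(x)$, \eqref{eq:app} gives a witness $\iota$ for $\sigma(x)\,a\sqsubseteq_{j+1}\tau(x)\,(w_1\tau')$. Let $r$ be in its domain and $i:=j+1-|r|$. Then $i\le j$, and $(A_i)$ applied to $z\lef w_0$ gives
\[
\res(r)\le_iw_0(\tau',z\mapsto\res(\iota r)).
\]
The right-hand side is the result of $\iota r$ seen as a run of $\ff{z=xw_1}{w_0}$ under $\tau'$. We conclude by Lemma~\ref{l:runs}.

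\emph{Proof of $(B_k)$.} We may use $(A_j)$ for all $j\le k$. By Lemma~\ref{l:runs}, we may assume $t\Downarrow F$ and $u\Downarrow F'$, and build a witness between the runs of $F$ under $\sigma$ and of $F'$ under $\tau$. Number the matched calls $z_i=x_iv_i$ and $z_i=x_iw_i$, for $1\le i\le\ell$, \emph{in the order of $F'$}. For each pair of closed terms such that $s\sqsubseteq_js'$ for some $j\le k$, fix a witness $\iota_{s,s'}$ for the greatest such $j$.

Let $r$ be a run of $F$ of cost at most $k$, and let $k_i:=k-|r_1|-\dots-|r_i|$. We define runs $r_1',\dots,r_\ell'$ in turn. Let $\tau_i$ extend $\tau$ by $z_h\mapsto\res(r_h')$ for $h\le i$, and by the placeholders $z_h\mapsto\res(r_h)$ for $h>i$. We maintain the invariant $\sigma_r\le_{k_i}\tau_i$, which holds for $i=0$ by reflexivity. At step $i$, put
\[
s_i:=(x_iv_i)\sigma_r,\qquad s_i':=(x_iw_i)\tau_{i-1}.
\]
The invariant and $(A_{k_{i-1}})$ give $s_i\sqsubseteq_{k_{i-1}}s_i'$. Since $|r_i|\le k_{i-1}$, we can set $r_i':=\iota_{s_i,s_i'}(r_i)$. Then $\res(r_i)\le_{k_i}\res(r_i')$, so the invariant is preserved.

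Only names $z_h$ with $h<i$ occur in $x_iw_i$. Thus $s_i'$ does not involve the placeholders, and $r'$ is a run of $F'$ under $\tau$. It has the same weight as $r$, and $(A_{k_\ell})$ gives $v_0\sigma_r\le_{k-|r|}w_0\tau_\ell$.

It remains to recover $r$ from $r'$. The run $r'$ determines every $s_i'$. Now go through the calls \emph{in the order of $F$}. The term $s_i$ depends only on components of $r$ that have already been recovered, and $r_i$ is the unique preimage of $r_i'$ under $\iota_{s_i,s_i'}$.
\end{proof}

\begin{corollary}[Weighted soundness]\label{cor:sound}
If $t\lef u$ then $W(C\plug t)\le W(C\plug u)$ for every weighted context $C$ closing $t$ and $u$.
\end{corollary}
\begin{proof}
By Prop.~\ref{prop:logical} and Lemma~\ref{l:fund}, $C\plug t\sqsubseteq_kC\plug u$ for all $k$. Given a monomial, take $k$ above the costs of the finitely many runs of $C\plug t$ with that weight.
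\end{proof}

\section{Separation, Compatibility, and Full Abstraction}\label{sect:sep}

Fix pure terms $t$ and $u$, where $t$ has a flat form, and a depth $d\ge1$. Let $V_0:=\fv(t)\cup\fv(u)$. We build a context and a monomial whose coefficient counts the ways of matching $t$, down to depth $d$, with the term in the hole.

\paragraph{Unfolding $t$.}
We construct a finite tree. Each node $j$ carries a term $t_j$ with a flat form $F_j$, whose names are globally fresh. The root has depth $0$ and carries $t$. Let $\mathcal C_j$ be the set of calls of $F_j$, and write a call $c$ as $z_c=x_cv_c$. The \emph{ports} of $j$ are its calls and an \emph{output port} $o_j$, for which $v_{o_j}$ is the result of $F_j$. If $j$ has depth less than $d-1$ and $v_ey$ has a flat form for $y$ fresh, then the port $e$ of $j$ has a \emph{child} $h$, carrying $t_h:=v_ey_h$ with $y_h$ globally fresh. Other ports have no child.

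Number the nodes $0,\dots,J$, with parents before children. Let $\mathcal C:=\bigcup_j\mathcal C_j$. The variables \emph{created at $j$} are $y_j$ (if $j>0$) followed by the names of $F_j$, in order. Let $V$ consist of $V_0$ and of all the created variables.

\paragraph{Embeddings.}
Consider a pure term $s$ with $\fv(s)\subseteq V$ and
\begin{equation}\label{eq:s}
s\Downarrow\ff{z_1'=x_1'w_1,\dots,z_\ell'=x_\ell'w_\ell}{w_0},\qquad z'_1,\dots,z'_\ell\notin V.
\end{equation}
Given $\varphi:\{1,\dots,\ell\}\to\mathcal C$, let $(\cdot)^\varphi$ replace each $z_i'$ by $z_{\varphi(i)}$. We call $\varphi$ a \emph{labelling} of $s$ if $(x_i')^\varphi=x_{\varphi(i)}$ for all $i$. A labelling need not be injective.

An \emph{embedding} into $s\in\{t,u\}$ is a sequence $(\varphi_0,\dots,\varphi_J)$ obtained as follows, starting from $s_0:=s$. At stage $j$, the term $s_j$ must have a flat form, written as in \eqref{eq:s}, and $\varphi_j$ must be a labelling of $s_j$ that is a \emph{bijection onto $\mathcal C_j$}. We put $\varphi_j(0):=o_j$ and, whenever the port $\varphi_j(i)$ has a child $h$, we set $s_h:=w_i^{\varphi_j}\,y_h$. A \emph{partial embedding} of length $j$ consists of the stages $0,\dots,j-1$ only. Let $\#s$ be the number of embeddings into $s$.

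\begin{lemma}\label{l:emb}
We have $\#t\ge1$. If $\#u\ge1$ then $t\lef^du$.
\end{lemma}
\begin{proof}
The identity labellings form an embedding into $t$, with $s_j=t_j$. Take now an embedding into $u$. By induction on $j$, each free variable of $t_j$ or $s_j$ is in $V_0$, is $y_j$, or is created at a proper ancestor of $j$. So $\varphi_j$ just renames the bound names of the flat form of $s_j$, making its names and heads those of $F_j$. Also, for each child $h$ of $j$, the variable $y_h$ is fresh for the values of both flat forms.

We get $t_j\lef^{d-\mathrm{depth}(j)}s_j$ by downward induction on $j$. Ports with a child are handled by the induction hypothesis. At a port $e$ without a child, either the required relation is the total one $\lef^0$, or $v_ey$ has no flat form.
\end{proof}

\paragraph{The Prime.}
There are finitely many partial embeddings into $t$ and $u$. Fix a prime $p$ greater than $\#t$ and greater than the number of calls in the flat form of every term $s_j$ that they determine.

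\paragraph{The Tests.}
We use the elements of $\mathcal C$ as labels. The construction has two versions:
\[
\mathsf{rep}_q(s):=s^{[q]}\quad\text{(\emph{amplifying})},\qquad\qquad\mathsf{rep}_q(s):=\underbrace{s\,;\dots;s}_{q\text{ times}}\quad\text{(\emph{repeating})}.
\]
We define closed values $P_x$, for $x\in V$, and $T_e$, for $e$ a port of a node $j$:
\[
P_x:=\lambda g.\sum_{c\in\mathcal C,\ x_c=x}X_c\cdot(T_c\,g\,;P_{z_c}),
\qquad
T_e:=\begin{cases}
\lambda g.\,\mathsf{rep}_{p^{h-j}}\big(T_{o_h}(g\,P_{y_h})\big)&\text{if $e$ has child $h$,}\\
I&\text{if $e$ has no child.}
\end{cases}
\]
Thus $P_x$ guesses which call it is answering, records the guess, and tests its argument accordingly. The definition is well founded. For $j=J,\dots,0$, one first defines $T_e$ for the ports of $j$, and then $P_x$ for the variables created at $j$, in reverse order. The variables of $V_0$ come last.

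Let $\theta$ be the substitution $x\mapsto P_x$. For pure $s$ and $w$ with free variables in $V$, set
\[
G_j(s):=W\big(T_{o_j}(s\theta)\big),\qquad H_e(w):=W\big(T_e(w\theta)\big).
\]
We read coefficients in the ring $\mathbb K:=\mathbb Z$ in the amplifying version, and in $\mathbb K:=\mathbb Z/p\mathbb Z$ in the repeating one. Over $\mathbb Z/p\mathbb Z$, we have $G^q=G^{[q]}$ whenever $q$ is a power of $p$. So in both versions, for a port $e$ of $j$,
\begin{equation}\label{eq:H}
H_e(w)=\begin{cases}G_h(w\,y_h)^{[p^{h-j}]}&\text{if $e$ has child $h$,}\\1&\text{otherwise.}\end{cases}
\end{equation}
Since $h>j$, \emph{all the exponents in $H_e(w)$ are multiples of $p$}, over $\mathbb K$.

By Lemma~\ref{l:runs}, $G_j(s)=0$ if $s$ has no flat form. If $s$ is as in \eqref{eq:s}, then
\begin{equation}\label{eq:G}
G_j(s)=\sum_{\varphi\text{ labelling of }s}H_{o_j}(w_0^\varphi)\prod_{i=1}^\ell X_{\varphi(i)}\,H_{\varphi(i)}(w_i^\varphi).
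\end{equation}
To see this, consider a run of the flat form under $\theta$. Suppose that the calls before the $i$-th have chosen the labels $\varphi(1),\dots,\varphi(i-1)$, and so have returned $P_{z_{\varphi(1)}},\dots,P_{z_{\varphi(i-1)}}$. The $i$-th call is then $P_x\,(w_i^\varphi\theta)$ with $x=(x_i')^\varphi$. A run of it chooses a label $c$ with $x_c=x$, performs a run of $T_c(w_i^\varphi\theta)$, and returns $P_{z_c}$. After the last call, $T_{o_j}$ is applied to the result $w_0^\varphi\theta$.

\begin{lemma}[Counting]\label{l:count}
Let $m_j:=\prod_{h\ge j}\prod_{c\in\mathcal C_h}X_c^{p^h}$. For $s\in\{t,u\}$, the coefficient of $m_0$ in $G_0(s)$ is equal to $\#s$ in $\mathbb K$.
\end{lemma}
\begin{proof}
Let $B_0:=\{0\}$, and obtain $B_{j+1}$ from $B_j$ by replacing $j$ with its children. Then $j=\min B_j$ for $j\le J$, and $B_{J+1}=\emptyset$. A partial embedding of length $j$ determines $s_h$ for all $h\in B_j$. We show, by downward induction on $j$, that the coefficient of $m_j$ in
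\[
\Pi:=\prod_{h\in B_j}G_h(s_h)^{[p^h]}
\]
is the number of embeddings extending it. The lemma is the case $j=0$.

For $j=J+1$, both $\Pi$ and $m_j$ are $1$. Let $j\le J$. If $s_j$ has no flat form, then $\Pi=0$ and there is no extension. Otherwise, expand $G_j(s_j)$ by \eqref{eq:G}. This writes $\Pi$ as a sum of series $\Pi_\varphi$ indexed by the labellings of $s_j$.

Each $\Pi_\varphi$ is the product of $\prod_iX_{\varphi(i)}^{p^j}$ with a series whose exponents are all multiples of $p^{j+1}$. For the factors $H_e(\cdot)^{[p^j]}$ this follows from \eqref{eq:H}, and for the other factors from $h>j$. Modulo $p^{j+1}$, the exponent of $X_c$ in $m_j$ is $p^j$ if $c\in\mathcal C_j$, and $0$ otherwise. So $m_j$ can occur in $\Pi_\varphi$ only if
\[
|\varphi^{-1}(c)|\equiv1\pmod p\ \text{ for }c\in\mathcal C_j,\qquad|\varphi^{-1}(c)|\equiv0\pmod p\ \text{ for }c\notin\mathcal C_j .
\]
The flat form of $s_j$ has fewer than $p$ calls, so these congruences are equalities. That is, $\varphi$ is a bijection onto $\mathcal C_j$, and it extends the partial embedding by one stage. For every such $\varphi$, \eqref{eq:H} gives
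\[
\Pi_\varphi=\prod_{c\in\mathcal C_j}X_c^{p^j}\cdot\prod_{h\in B_{j+1}}G_h(s_h)^{[p^h]} .
\]
The coefficient of $m_j$ in $\Pi_\varphi$ is that of $m_{j+1}$ in the second product. We conclude by the induction hypothesis, summing over $\varphi$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Compatibility and full abstraction]\label{thm:main}
Let $t$ and $u$ be pure terms, and let $C$ range over contexts closing both.
\begin{enumerate}
\item \emph{Weighted full abstraction}: $t\lef u$ if and only if $W(C\plug t)\le W(C\plug u)$ for all weighted $C$.
\item \emph{Compatibility and soundness}: $\lef$ is compatible and included in $\lec$.
\item \emph{Probabilistic full abstraction}: $t\eqf u$ if and only if $\Pr(C\plug t)=\Pr(C\plug u)$ for all probabilistic $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The left-to-right implications of (1) and (3) follow from Corollary~\ref{cor:sound}. For the converses, suppose that $t\lef u$ fails; in (3) this is no restriction, by symmetry. Then $t$ has a flat form and, by Lemma~\ref{l:basic}, $t\lef^du$ fails for some $d\ge1$. Carry out the construction above. Lemma~\ref{l:emb} and the choice of $p$ give
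\[
0=\#u<\#t<p .
\]
Let $V_0=\{x_1,\dots,x_k\}$ and $C:=T_{o_0}\big((\lambda x_1\dots\lambda x_k.\plug\cdot)P_{x_1}\cdots P_{x_k}\big)$. Then $W(C\plug s)=G_0(s)$ for $s\in\{t,u\}$.

(1) In the amplifying version, Lemma~\ref{l:count} shows that $m_0$ occurs in $W(C\plug t)$ and not in $W(C\plug u)$.

(2) Contexts compose, so compatibility follows from (1). By Prop.~\ref{prop:flat}(2), if $s\lef s'$ and $s$ terminates then so does $s'$. Together with compatibility, this gives soundness.

(3) In the repeating version, $C$ has no amplifiers. By Lemma~\ref{l:count}, the coefficients of $m_0$ in $W(C\plug t)$ and $W(C\plug u)$ differ modulo $p$. So the two series differ over $\mathbb Z$.

Choose a dyadic $\varepsilon>0$ with $\varepsilon|\mathcal C|\le1$. Let $\xi\in[0,\varepsilon]^{\mathcal C}$ have dyadic coordinates, with common denominator $2^l$. Replace each sum $\sum_cX_c\cdot s_c$ in $C$ by a complete binary tree of $\oplus$ with $2^l$ leaves, of which $2^l\xi_c$ are (the translation of) $s_c$, for each $c$, and the remaining ones are $\Omega$. The hole is not inside a sum, so we obtain a probabilistic context $C_\xi$. A run of $C_\xi\plug s$ amounts to a run of $C\plug s$ together with, at each choice of a label $c$, one of $2^l\xi_c$ leaves, each of probability $2^{-l}$. Hence
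\[
\Pr(C_\xi\plug s)=W(C\plug s)(\xi).
\]
In particular, both series converge at $(\varepsilon,\dots,\varepsilon)$. Their coefficients are non-negative, so they converge absolutely and uniformly on $[-\varepsilon,\varepsilon]^{\mathcal C}$. Their difference is a non-zero power series, so it does not vanish identically on $[0,\varepsilon]^{\mathcal C}$. By continuity it is non-zero at some dyadic $\xi$, and $C_\xi$ separates $t$ and $u$.
\end{proof}

The separating contexts contain no ESs, so the theorem also holds for the ordinary syntax of the $\lambda$-calculus.

\section{Flat Similarity and the Type Preorder}\label{sect:types}

\paragraph{Multi Types.}
We recall the presentation of Ehrhard's model used in \cite{ALF23}. Linear types are $\alpha::=M\multimap N$, and multi types $M,N$ are finite multisets of linear types. Typing contexts map variables to multi types, almost all empty, and $\uplus$ is pointwise multiset sum. The rules are:
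\[
\frac{}{x:[\alpha]\vdash x:\alpha}
\qquad
\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\multimap N}
\qquad
\frac{(\Gamma_i\vdash v:\alpha_i)_{1\le i\le k}\quad k\ge0}{\biguplus_i\Gamma_i\vdash v:[\alpha_1,\dots,\alpha_k]}\,\mathsf{many}
\]
\[
\frac{\Gamma\vdash t:[M\multimap N]\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}
\qquad
\frac{\Gamma,x:M\vdash t:N\quad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash t\es xu:N}
\]
The type preorder $t\lety u$ holds if $\Gamma\vdash t:M$ implies $\Gamma\vdash u:M$. The \emph{size} of a derivation is its number of rules other than $\mathsf{many}$. Only free variables receive non-empty types, and $\Gamma\vdash x:M$ holds exactly when $\Gamma$ is $x:M$.

We use the following results of \cite{AG22,ALF23}. If $t\tov t'$, then $t$ and $t'$ have the same typings, and a derivation for $t$ yields one for $t'$ that is no larger. A term is typable if and only if it terminates. The preorder $\lety$ is included in $\lec$.

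The next lemma, proved in Appendix~\ref{app:types}, describes typings without reference to the order of the calls.

\begin{lemma}[Typing flat forms]\label{l:typing}
Let $t\Downarrow\ff{z_1=x_1v_1,\dots,z_\ell=x_\ell v_\ell}{v_0}$. Then $\Gamma\vdash t:M_0$ if and only if there are multi types $N_1,\dots,N_\ell$ and derivable judgements $\Gamma_i\vdash v_i:M_i$, for $0\le i\le\ell$, such that
\[
\Gamma,z_1:N_1,\dots,z_\ell:N_\ell\ =\ \Gamma_0\uplus\biguplus_{i=1}^\ell\big(\Gamma_i\uplus x_i:[M_i\multimap N_i]\big).
\]
Given a derivation for $t$, the derivations for those $v_i$ that are abstractions can be chosen no larger.
\end{lemma}

\begin{proposition}[Flat is included in type]\label{prop:types}
If $t\lef u$ then $t\lety u$.
\end{proposition}
\begin{proof}
We first show that $x\lef w$ implies $x:M\vdash w:M$, by induction on $M$. If $w$ is a variable, it is $x$. If $w=\lambda y.s$, then $s\Downarrow\ff{z=xw_1}{w_0}$ with $y\lef w_1$ and $z\lef w_0$. For each $N\multimap N'$ in $M$, the induction hypothesis gives $y:N\vdash w_1:N$ and $z:N'\vdash w_0:N'$. Lemma~\ref{l:typing} gives $x:[N\multimap N'],y:N\vdash s:N'$. We conclude by the abstraction rule and $\mathsf{many}$.

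Now let $t\lef u$, and argue by induction on the size of a derivation of $\Gamma\vdash t:M_0$. As $t$ is typable, $t$ and $u$ have matching flat forms, with values $v_i\lef w_i$. By Lemma~\ref{l:typing}, it suffices to turn each $\Gamma_i\vdash v_i:M_i$ into $\Gamma_i\vdash w_i:M_i$. If $v_i$ is a variable, this is the first part. If $v_i=\lambda y.s$, its derivation is assembled from strictly smaller derivations of judgements $\Delta,y:N\vdash s:N'$. Since $s\lef w_iy$, the induction hypothesis gives $\Delta,y:N\vdash w_iy:N'$. As $y$ is not free in $w_i$, inverting the rules gives $\Delta\vdash w_i:N\multimap N'$. We conclude by $\mathsf{many}$.
\end{proof}

\paragraph{The Inclusion Is Strict.}
A typing records how the calls to a variable use their arguments, but not where these calls occur. We exploit this with two recursive terms. Let $f$ be a variable, $O:=\lambda y.\Omega$, and
\[
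\begin{array}{l@{\qquad}l}
t_*:=DD,&D:=\lambda g.\big(f(\lambda y.gg)\,;f(\lambda y.gg)\,;O\big),\\[2pt]
u_*:=D'D',&D':=\lambda g.\big(f(\lambda y.gg)\,;fO\,;O\big).
\end{array}
\]
The first unfolds as a full binary tree, and the second as a comb:
\[
t_*\Downarrow\ff{z_1=f(\lambda y.t_*),\ z_2=f(\lambda y.t_*)}{O},\qquad
u_*\Downarrow\ff{z_1=f(\lambda y.u_*),\ z_2=fO}{O}.
\]

\begin{theorem}[Type equivalence is coarser than flat bisimilarity]\label{thm:counter}
We have $t_*\simeq_{\mathit{type}}u_*$, but $t_*\lef u_*$ does not hold.
\end{theorem}
\begin{proof}
A matching for $t_*\lef u_*$ would give $(\lambda y.t_*)y\lef Oy$. This is impossible, since only the first of these terms has a flat form. In the other direction, $u_*\lef^dt_*$ for all $d$, by induction on $d$, because $Oy$ is below every term. So $u_*\lef t_*$, and $u_*\lety t_*$ by Prop.~\ref{prop:types}.

It remains to prove $t_*\lety u_*$. Let $\underline k$ be the multiset of $k$ copies of $[\,]\multimap[\,]$. For a finite multiset $\mu$ of natural numbers, let $\Gamma_\mu$ be $f:[\,\underline k\multimap[\,]\mid k\in\mu\,]$. Call $\mu$ \emph{balanced} if its cardinality is $2+2\sum\mu$. Every finite multiset of positive integers is the non-zero part of exactly one balanced multiset. Moreover, adding up cardinalities shows that
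\begin{equation}\label{eq:bal}
\text{if $\mu_1,\dots,\mu_{k+k'}$ are balanced, then so is }[k,k']\uplus\mu_1\uplus\dots\uplus\mu_{k+k'} .
\end{equation}

\emph{Every typing of $t_*$ is $\Gamma_\mu\vdash t_*:[\,]$ with $\mu$ balanced.} We use Lemma~\ref{l:typing} and induction on the size of the derivation. The only typing of $O$ is $\vdash O:[\,]$. The names $z_1$ and $z_2$ are unused, so $N_1=N_2=[\,]$. The two arguments $\lambda y.t_*$ are typed from, say, $k$ and $k'$ smaller derivations for $t_*$. By the induction hypothesis, and since $y$ is unused, their types are $\underline k$ and $\underline{k'}$. So the context is $\Gamma_\mu$ for a multiset $\mu$ as in \eqref{eq:bal}.

\emph{If $\mu$ is balanced then $\Gamma_\mu\vdash u_*:[\,]$.} Say that $\mu$ is \emph{realized} if this judgement is derivable. By Lemma~\ref{l:typing}, if $\mu_1,\dots,\mu_k$ are realized then so is $[k,0]\uplus\mu_1\uplus\dots\uplus\mu_k$. In particular, $[0,0]$ is realized. We proceed by induction on the number of non-zero elements of $\mu$. If there are none, then $\mu=[0,0]$. Otherwise, pick a non-zero $k$ in $\mu$. Let $\mu_1$ be the balanced multiset with the remaining non-zero elements, and let $\mu_2=\dots=\mu_k=[0,0]$. Then $[k,0]\uplus\mu_1\uplus\dots\uplus\mu_k$ is realized. It is balanced by \eqref{eq:bal} and has the same non-zero part as $\mu$, so it is $\mu$.
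\end{proof}

\paragraph{The Conjecture.}
By Theorems~\ref{thm:merge} and~\ref{thm:main}, the least compatible preorder containing $\lenf$, $\lenet$, and $\eta_v$ is included in $\lef$. It is therefore strictly smaller than $\lety$, which refutes the conjecture of \cite{ALF23}. For this eventuality, its authors ask whether some other nf-similarity presents $\lety$. The same example excludes every notion that compares the arguments of calls pairwise, even through a matching that is not bijective.

\begin{corollary}\label{cor:nogo}
Let ${\mathcal R}\subseteq{\lec}$ have the following property: if $t\R u$, $t\Downarrow F$, and $u\Downarrow F'$, then for every argument $w$ of a call of $F'$ there is an argument $v$ of a call of $F$ with $v\R w$ or $v\mathrel{\mathcal R^\eta}w$. Then $\mathcal R$ does not contain $\simeq_{\mathit{type}}$. In particular, neither $\lety$ nor $\simeq_{\mathit{type}}$ has this property.
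\end{corollary}
\begin{proof}
If $t_*\R u_*$, then $\lambda y.t_*\lec O$ or $(\lambda y.t_*)y\lec Oy$. Both are false, because $t_*\is fI$ terminates while $OI$ diverges.
\end{proof}

\section{Conclusions}

Enf and net bisimilarities can be merged, together with $\eta_v$, by naming all the calls of an open term and forgetting their order. The resulting bisimilarity is compatible, and it is exactly the equivalence that probabilistic contexts induce on pure terms, as Sangiorgi's is in call-by-name. Ehrhard's relational model identifies strictly more terms, because its typings can also forget how calls are nested.

\paragraph{Future Work.}
Our full abstraction theorem is about pure terms. For terms that contain choices, one would have to compare distributions of flat forms, and the bound on the number of calls used to choose $p$ is no longer available. We have also not considered the modular treatment of non-commutative settings offered by the mirrors of \cite{ALF23}. Finally, a syntactic description of type equivalence remains to be found. By Corollary~\ref{cor:nogo}, it cannot proceed argument by argument.

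\appendix

\section{Proofs from Sect.~\ref{sect:flat} (Flat Forms)}\label{app:flat}

\begin{proof}[Proof of Lemma~\ref{l:nf}]
By induction on $n$, proving in addition that the result is an abstraction only if $n$ has the shape $S\plug{\lambda x.s}$. Values are immediate. If $n=n_1n_2$, then $n_1$ does not have that shape, so its result is a variable and (call) applies. If $n=n_1\es x{n_2}$, with $x\notin\fv(n_2)$, then $n_2$ is inert. Its result is the name of its last call, which we choose to be $x$. The substitution in (es) is then the identity. The claims about the result follow from those for $n_1$, because $n$ is inert, or of the shape $S\plug{\lambda y.s}$, exactly when $n_1$ is.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
(1) We also show that the number of $(\beta)$ rules in the derivation decreases by one along an $\mathsf m$-step, and is unchanged along an $\mathsf e$-step.

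For root steps, we use induction on the length of $S$. Let $S$ be empty. Apart from an instance of (val), rule $(\beta)$ for $(\lambda x.t)u$ has the same premises as rule (es) for $t\es xu$. Apart from an instance of (val), the only premise for $t\es xv$ is about $t\is xv$. Let now $S=S'\es ys$. Each side of the step evaluates exactly when $s\Downarrow\ff Ew$ for some $E,w$ and the corresponding side of the root step for $S'$, with $w$ substituted for $y$, evaluates. Its flat form is obtained by prefixing $E$. So the induction hypothesis applies.

For a step in a context, we use induction on the depth of the hole. The step affects a single premise of the last rule. In the case $t\es xu\tov t'\es xu$, that premise undergoes the step $t\is xv\tov t'\is xv$, which has the same kind and depth as $t\tov t'$.

(2) The first claim follows from (1) and Lemma~\ref{l:nf}. For the second, consider the number of $(\beta)$ rules and the number of ESs outside abstractions. This pair decreases lexicographically at each step.

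(3) By (1), (2), and strong commutation, we may assume that $t$ and $t'$ are normal. Since matchings compose, we may assume that they differ by one axiom. We use induction on its position. If $t$ is an abstraction, the two results are $\str$-equivalent. If the axiom is applied in an immediate sub-term of an application or of an ES, Lemma~\ref{l:nf} extends the matching given by the induction hypothesis, since a variable is $\str$-equivalent only to itself.

If the axiom is applied at the root, let $E_t,E_u,E_s$ be the calls of the sub-terms named $t,u,s$ in it. By Lemma~\ref{l:nf}, the two sides have the same result. For $(ts)\es xu$ and $t\es xu\,s$, the calls are $E_u,E_t,E_s$ and a final call. For $t\,(s\es xu)$, they are $E_t,E_u,E_s$ and the same final call. Both sides of the associativity axiom give $E_s,E_u,E_t$. The two sides of the commutation axiom give $E_u,E_s,E_t$ and $E_s,E_u,E_t$.

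(4) By induction on $L$. The empty case is rule (call). If $L$ is $L's$ or $w'L'$, then $L'\plug{xv}$ and $L'\plug z$ have the same result, if any, by the induction hypothesis. So the same rule applies to both terms, with the same other premises. The call $z=xv$ remains first, because the value $w'$ contributes no calls.
\end{proof}

\section{Proofs from Sect.~\ref{sect:sound} (Soundness for Weighted Contexts)}\label{app:sound}

\begin{proof}[Proof of Lemma~\ref{l:runs}]
(1) By induction on $t\Downarrow F$, for all $\sigma$. Rule (val) is immediate. Let $t=t_1t_2$ with $t_1\Downarrow\ff{E_1}{w}$ and $t_2\Downarrow\ff{E_2}v$, and consider a run $(r,r',r'')$ of $t\sigma$. By the induction hypothesis, the pairs $(r,r')$ correspond bijectively to the families of runs for the calls $E_1,E_2$. Such a family extends $\sigma$ to some $\sigma'$, and $\res(r)=w\sigma'$ and $\res(r')=v\sigma'$.

In case $(\beta)$, $w=\lambda x.s$ and $r''$ ranges over the runs of $(s\is xv)\sigma'$, to which the induction hypothesis applies. In case (call), $w=x$ and the possible $r''$ correspond to the runs of $(xv)\sigma'$, which cost one unit more. This unit is the one charged for the application $t\sigma$. Rule (es) is like $(\beta)$ without the first premise.

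(2) We show, by induction on a run of $t\sigma$, that $t$ has a flat form. This is clear for values. For $t=t_1t_2$, the induction hypothesis gives flat forms of $t_1$ and $t_2$, with results $w$ and $v$. If $w$ is a variable, (call) applies. If $w=\lambda x.s$, then by (1) the third component of the run is a run of $(s\is xv)\sigma'$ for some $\sigma'$. So $s\is xv$ has a flat form by the induction hypothesis, and $(\beta)$ applies. The case of an ES is the same, without the first component.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fund}]
Clearly $x\sqsubseteq x$, so it suffices to show that each constructor preserves $\sqsubseteq$. Let $\sigma\le_k\tau$.

\emph{Abstraction.} Given $j<k$ and $a\le_jb$, extend the substitutions by $a$ and $b$, and use the hypothesis on the bodies at index $j$.

\emph{ES.} Let $(r,r')$ be a run of cost at most $k$, and let $\iota$ be a witness at index $k$ for the substituted terms. Extend the substitutions by $\res(r)\le_{k-|r|}\res(\iota r)$. The hypothesis on the bodies gives a witness $\iota_r$ at index $k-|r|$. Send $(r,r')$ to $(\iota r,\iota_rr')$.

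\emph{Application.} Let $(r,r',r'')$ have cost at most $k$, and let $\iota,\iota'$ be witnesses at index $k$ for the functions and for the arguments. Put $j:=k-|r|-|r'|-1$. Then $\res(r)\le_{j+1}\res(\iota r)$ and $\res(r')\le_j\res(\iota'r')$. This gives a witness $\iota_{r,r'}$ at index $j$ for the instantiated bodies. Send the run to $(\iota r,\iota'r',\iota_{r,r'}r'')$.

In both cases the map is injective, preserves weights, and relates the results at the required index.

\emph{Sums and amplifiers.} Use the witnesses for the immediate sub-terms. The weights are modified in the same way on both sides.
\end{proof}

\section{Proofs from Sect.~\ref{sect:types} (Flat Similarity and the Type Preorder)}\label{app:types}

\begin{proof}[Proof of Lemma~\ref{l:typing}]
By Prop.~\ref{prop:flat} and the invariance of typings, we may assume that $t$ is normal, and use induction following Lemma~\ref{l:nf}. Values are immediate. For a list $E_i$ of calls, let $Z_i$ be the contribution of its names to the left-hand side of the equation, and let $\Delta_i$ be the contribution of its heads and arguments to the right-hand side.

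\emph{Application.} A typing $\Gamma'\uplus\Gamma''\vdash n_1n_2:N$ comes from $\Gamma'\vdash n_1:[M\multimap N]$ and $\Gamma''\vdash n_2:M$. By the induction hypothesis, these amount to typings of the arguments in $E_1,E_2$ and to a typing $\Gamma_v\vdash v:M$ such that
\[
\Gamma',Z_1=(x:[M\multimap N])\uplus\Delta_1,\qquad\Gamma'',Z_2=\Gamma_v\uplus\Delta_2 .
\]
Adding the two equations, and $z:N$ on both sides, gives the equation for $\ff{E_1,E_2,z=xv}z$. Conversely, in that equation $z$ is used only by the result, so its type is $N$. The names of $E_1$ occur only in $E_1$ and $x$, and those of $E_2$ only in $E_2$ and $v$. Hence the equation splits into two of the displayed form.

\emph{ES.} A typing $\Gamma'\uplus\Gamma''\vdash n_1\es x{n_2}:M$ comes from $\Gamma',x:N\vdash n_1:M$ and $\Gamma''\vdash n_2:N$. By the induction hypothesis, these amount to typings of the arguments and to a typing $\Gamma_v\vdash v:M$ such that
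\[
\Gamma',x:N,Z_1=\Gamma_v\uplus\Delta_1,\qquad\Gamma'',Z_2=(x:N)\uplus\Delta_2 .
\]
Adding the equations and cancelling $x:N$ gives the equation for $\ff{E_2,E_1}v$. Conversely, given that equation, let $N$ be the type of $x$ in $Z_2$. As $x$ names the last call of $E_2$, neither $x$ nor the names of $E_1$ occur in $\Delta_2$. The other names of $E_2$ do not occur in $\Gamma_v\uplus\Delta_1$. Hence the equation splits as displayed.

In both cases, the derivations for abstractions are sub-derivations of the given one, which proves the claim about sizes.
\end{proof}

\end{document}
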